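\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title[Simple Lie algebras and idempotent ideals]{Compact Operators, Simple Lie Algebras and Idempotent Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{simple Lie algebras, compact operators, operator ideals, s-numbers}
\subjclass{Primary: 47L20, 17B65; Secondary: 47B06, 47B47, 47A15}

\begin{abstract}
This paper determines the operator ideals and the s-numbers that can occur for an algebraically simple Lie algebra of compact operators. A nonzero proper ideal of $B(H)$ is generated by a simple Lie algebra if and only if it is principal and idempotent. A sequence $\xi$ decreasing to zero is the s-number sequence of an element of such an algebra if and only if $\xi_{mn}=O(\xi_n^2)$ for some $m$. The same holds for simple associative algebras. In particular, $K(H)$ has dense simple Lie subalgebras and dense simple $*$-subalgebras in which every nonzero operator has infinite rank.

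In the opposite direction, on an arbitrary Banach space, a Lie algebra of compact quasinilpotent operators is never simple. This answers the algebraic version of Wojty\'nski's problem posed by Patnaik. Furthermore, a simple Lie algebra of compact operators that is complete in some norm dominating the operator norm is finite-dimensional. For the operator norm itself this is a theorem of Bre\v sar, Shulman and Turovskii.
\end{abstract}
\maketitle

\section{\leftline{Introduction}}\label{S:1}

The ideal theory of Lie algebras of compact operators goes back to the work of W.~Wojty\'nski in the 1970's. He asked in \cite[Question 3]{W77} whether a closed Lie algebra of compact quasinilpotent operators must have a nontrivial closed ideal. Shulman and Turovskii \cite{ST00} proved that such algebras are triangularizable. Bre\v sar, Shulman and Turovskii \cite{BST10} gave partial answers to the question, and showed that an infinite-dimensional norm closed Lie algebra of compact operators is never algebraically simple.

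When the algebra is not required to be closed, there are infinite-dimensional simple examples, such as the finite rank operators of trace zero. The simple Lie algebras of finite rank operators were classified by Baranov \cite{B99}. To our knowledge, no other simple Lie algebras of compact operators were known.

The link with the ideals of $B(H)$ was made by Patnaik \cite{P21}, who raised two questions (the first is repeated in the survey \cite{S25}).\\
$\bullet$ Which infinite-dimensional Lie algebras of compact operators on a Hilbert space are algebraically simple?\\
$\bullet$ Does every Lie algebra of compact quasinilpotent operators on a Hilbert space have a nontrivial Lie ideal?

Patnaik proved that the operator ideal generated by a simple Lie algebra of compact operators is idempotent, and that each element of the algebra generates an ideal that is soft in the sense of Kaftal and Weiss \cite{KW07} (see \cite[Proposition 3.2 and Theorem 3.5]{P21}). By a theorem of Fong and Radjavi \cite{FR83}, for an element $T$ of infinite rank softness means that $s_{mn}(T)=o(s_n(T))$ for some $m$. These criteria exclude operators with slowly decreasing s-numbers, but they do not decide whether any operator of infinite rank can occur. We show that such operators do occur, and we answer the first question completely at the level of operator ideals and of s-numbers. We do not attempt a classification up to isomorphism. We also answer the second question.

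Section 2 fixes the notation and states the results that we use from the literature.

In Section 3 we obtain restrictions that hold on every Banach space. The Kolmogorov numbers $\xi$ of an element of a simple algebra of compact operators satisfy the \textit{squaring condition} $\xi_{mn}=O(\xi_n^2)$ (Proposition \ref{P:necessary}). Every such algebra acts faithfully and irreducibly on some subquotient (Lemma \ref{L:gap}). It follows that the second question has an affirmative answer (Theorem \ref{T:Volterra}). This part is a short deduction from the theorems of \cite{ST00}.

Section 4 contains the main construction, which shows that the squaring condition is the only restriction on s-numbers (Theorem \ref{T:numbers}). Accordingly, the ideals generated by simple Lie algebras of compact operators are exactly the nonzero idempotent principal ideals (Theorem \ref{T:ideals}). The algebras are built from Cuntz isometries and diagonal operators. For geometric decay the construction is explicit (Example \ref{E:geometric}). For a general, possibly very irregular, sequence $\xi$, the key step is to insert between $\xi$ and $2\xi$ a sequence whose dyadic subsequences are algebraically independent in a quantitative sense.

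In Section 5 we prove that no infinite-dimensional simple algebra of compact operators is complete in a norm that dominates the operator norm (Theorem \ref{T:complete}). This extends the theorem of \cite{BST10} from closed Lie algebras to all continuous images of Banach--Lie algebras. In view of Section 4 one cannot count on the presence of finite rank operators, and the proof relies instead on an estimate for determinants.

\section{\leftline{Notation and preliminary results}}\label{S:2}

All spaces are complex, $H$ is a separable infinite-dimensional Hilbert space, and $E$ is a Banach space. Products and brackets of sets of operators denote linear spans, and ideals are not assumed to be closed. A Lie algebra is \textit{simple} if it is nonabelian and has no ideals other than $\{0\}$ and itself. An associative algebra, with or without unit, is \textit{simple} if its product is nonzero and it has no two-sided ideals other than $\{0\}$ and itself. By a \textit{simple algebra} of operators we mean a subspace of $B(E)$ of either kind.

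Let $c_o^*$ be the cone of nonincreasing sequences tending to $0$. We identify a bounded sequence with the corresponding diagonal operator on $H=\ell^2(\mathbb N)$. The ideal of $B(H)$ generated by an operator or a set of operators $X$ is denoted by $(X)$, and $F$ is the ideal of finite rank operators. By the Calkin correspondence \cite{C41}, the proper principal ideals are the ideals $(\xi)$ with $\xi\in c_o^*$, and $T\in(\xi)$ if and only if $s_n(T)=O(\xi_{\lceil n/m\rceil})$ for some $m\in\mathbb N$ (see \cite[Section 2]{KW11}). An ideal $I$ is \textit{idempotent} if $I=I^2$.

For an operator $T$ between Banach spaces, the \textit{Kolmogorov number} $d_n(T)$ is the infimum of $\|\pi T\|$ over the quotient maps $\pi$ of the target space by subspaces of dimension less than $n$. These numbers decrease from $d_1(T)=\|T\|$, tend to $0$ if $T$ is compact, and equal $s_n(T)$ on Hilbert spaces. They satisfy
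\begin{equation}\label{e:d}
d_{k+l-1}(S+T)\le d_k(S)+d_l(T),\qquad d_{k+l-1}(ST)\le d_k(S)\,d_l(T)
\end{equation}
(see \cite[Chapter 11]{Pi80}).

\begin{definition}\label{D:squaring}
A sequence $\xi\in c_o^*$ satisfies the squaring condition if there are an integer $m\ge2$ and a constant $C\ge1$ such that $\xi_{mn}\le C\xi_n^2$ for all $n$.
\end{definition}

\noindent The computation in part (ii) below is a variant of one in \cite{FR83}.

\begin{lemma}\label{L:squaring}\quad
\begin{itemize}
\item[(i)] If $\xi$ satisfies the squaring condition, then for every $d\in\mathbb N$ there is an $m'$ with $\xi_{m'n}=O(\xi_n^d)$. Moreover, $\xi_n=O(e^{-n^\alpha})$ for some $\alpha>0$.
\item[(ii)] If $a\in K(E)$ and $a=\sum_{i=1}^r u_iav_iaw_i$ with $u_i,v_i,w_i\in B(E)$, then $\langle d_n(a)\rangle$ satisfies the squaring condition.
\item[(iii)] For $0\neq\xi\in c_o^*$, the ideal $(\xi)$ is idempotent if and only if $\xi$ satisfies the squaring condition.
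\end{itemize}
\end{lemma}

\begin{proof}
(i) By induction, $C\xi_{m^kn}\le(C\xi_n)^{2^k}$, which gives the first claim. Choose $n_o$ with $C\xi_{n_o}\le e^{-1}$ and put $\beta=\log 2/\log m$. If $m^kn_o\le n<m^{k+1}n_o$, then $\xi_n\le e^{-2^k}$ and $2^k\ge(n/(mn_o))^\beta$. Hence any $0<\alpha<\beta$ will do.

(ii) By \eqref{e:d}, $d_{2rn}(a)\le\sum_i\|u_i\|\|v_i\|\|w_i\|\,d_n(a)^2$.

(iii) Necessity follows from (ii). Conversely, if $n\ge 2m$ and $k=\lceil n/(2m)\rceil$, then $mk\le n$ and so $\xi_n\le C\xi_k^2$. Thus $\xi\in(\xi^2)\subset(\xi)^2$.
\end{proof}

\begin{lemma}\label{L:algebra}
Let $\g$ be a simple algebra of operators, let $B$ be the associative algebra that it generates, and let $B^1=B+\mathbb C1$.
\begin{itemize}
\item[(i)] Every element of $\g$ is a finite sum of products $xbz$ with $x,b,z\in\g$.
\item[(ii)] If $0\ne a\in\g$, then $\g\subset BaB^1+B^1aB$.
\end{itemize}
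\end{lemma}

\begin{proof}
(i) We have $\g=[\g,[\g,\g]]$ in the Lie case and $\g=\g^3$ in the associative case.

(ii) The space $BaB^1+B^1aB$ is an ideal of $B$, so its intersection with $\g$ is an ideal of $\g$. This intersection contains $[a,\g]$ (resp., $a\g+\g a$). It is therefore nonzero, because the center (resp., the two-sided annihilator) of $\g$ is a proper ideal and hence is zero.
\end{proof}

We will use the following theorems. A \textit{gap} of a chain of closed subspaces is a quotient $N/N_-$, where $N_-\subsetneq N$ are consecutive members of the chain. A set of operators is \textit{triangularizable} if it leaves invariant all members of some maximal chain of closed subspaces.

\begin{itemize}
\item[(H)] (Herstein \cite{H55}, \cite[Chapter 1]{H69}) If $A$ is a simple associative ring of characteristic zero, not necessarily unital, then every proper Lie ideal of $[A,A]$ lies in the center of $A$.
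\item[(R)] (Ringrose \cite{R62}, see \cite[Chapter 7]{RR00}) A chain of closed subspaces of $E$ is maximal if and only if it contains $\{0\}$ and $E$, is stable under intersections and closed spans, and has only one-dimensional gaps. A compact operator that leaves such a chain invariant and induces $0$ on every gap is quasinilpotent.
\item[(ST1)] (Shulman and Turovskii \cite{ST00}) Every Lie algebra of compact quasinilpotent operators on $E$ is triangularizable.
\item[(ST2)] (A case of the Berger--Wang formula of \cite{ST00}) Let $M$ be a finite set of compact operators, all of whose nonempty products are quasinilpotent. Then for each $\varepsilon>0$ there is a $K$ such that every product of $n\ge0$ elements of $M$ has norm at most $K\varepsilon^n$.
\end{itemize}

\section{\leftline{Restrictions on simple algebras}}\label{S:3}

First we sharpen the necessary conditions of \cite{P21}.

\begin{proposition}\label{P:necessary}
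Let $\g\subset K(E)$ be a simple algebra and let $0\ne a\in\g$. Then $\langle d_n(a)\rangle$ satisfies the squaring condition. If $E=H$, then $(\g)=(a)=(a)^2$.
\end{proposition}

\begin{proof}
By Lemma \ref{L:algebra}, $\g\subset B^1aB^1$ and $a$ is a finite sum of products $xbz$ of elements of $\g$. Expanding $x$ and $b$ gives $a=\sum_i u_iav_iaw_i$. Now apply Lemma \ref{L:squaring}(ii).
\end{proof}

Next we consider invariant subspaces. We call a set of operators \textit{irreducible} if it has no nontrivial closed invariant subspace.

\begin{lemma}\label{L:gap}
Let $\g\subset K(E)$ be a simple algebra and let $\cN$ be maximal among the chains of closed $\g$-invariant subspaces. Then $\g$ acts faithfully and irreducibly on some gap of $\cN$.
\end{lemma}

\begin{proof}
By maximality, $\cN$ contains $\{0\}$ and $E$, it is stable under intersections and closed spans, and the action of $\g$ on each gap is irreducible. By simplicity, each of these actions is either faithful or zero.

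Assume by contradiction that they are all zero. Then all gaps are one-dimensional, and by (R) all nonempty products of elements of $\g$ are quasinilpotent. Fix $0\ne a\in\g$. By Lemma \ref{L:algebra}(ii),
\[
a=\sum_{i=1}^r c_i\,u_iav_i,
\]
where $c_i\in\mathbb C$ and $u_i,v_i$ are products, not both empty, of elements of a finite set $M\subset\g$. Choose $0<\varepsilon<1$ with $\varepsilon\sum_i|c_i|<1$, and let $K$ be as in (ST2). The $n$-th iterate of the identity expresses $a$ through terms $uav$ in which $u$ and $v$ have total length at least $n$. Hence
\[
\|a\|\le K^2\Bigl(\varepsilon\sum_i|c_i|\Bigr)^n\|a\|\longrightarrow0,
\]
a contradiction.
\end{proof}

\begin{theorem}\label{T:Volterra}
Every Lie algebra of compact quasinilpotent operators on a Banach space, of dimension greater than one, has a nontrivial Lie ideal.
\end{theorem}

\begin{proof}
In the abelian case every subspace is an ideal. Otherwise, assume that the algebra is simple. By (ST1) it leaves invariant a maximal chain of closed subspaces. By Lemma \ref{L:gap} it acts faithfully on a gap of this chain. This is impossible, since the gap is one-dimensional and the algebra is nonabelian.
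\end{proof}

\noindent The following observation, in the manner of Nakayama's lemma, explains why the algebras of the next section cannot be finitely generated.

\begin{proposition}\label{P:fg}
If $\g\subset K(E)$ is a finitely generated Lie algebra and $\g=[\g,\g]$, then $\g$ is finite-dimensional and consists of finite rank operators.
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_r$ generate $\g$ and let $B$ be the associative algebra that they generate. Since $\g\subset B^2=\sum_ix_iB$, we can write $x_j=\sum_ix_ib_{ij}$ with $b_{ij}\in B$. The row $x=(x_1,\dots,x_r):E^r\to E$ then satisfies $x(1-b)=0$, where $b=(b_{ij})$ is compact on $E^r$. The range of $1-b$ has finite codimension, so $x$ has finite rank. Finally, finitely many finite rank operators generate a finite-dimensional associative algebra.
\end{proof}

\section{\leftline{Simple algebras in idempotent principal ideals}}\label{S:4}

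For $k\ge0$ let $G_k$ be the set of the $2^k$ maps
\[
g:\mathbb N\to\mathbb N,\qquad g(n)=2^k(n-1)+r\qquad(1\le r\le2^k),
\]
and let $G=\bigcup_kG_k$. The ranges of the maps in $G_k$ partition $\mathbb N$, and composition is a bijection from $G_k\times G_l$ onto $G_{k+l}$. For $g\in G_k$ we have
\begin{equation}\label{e:size}
n\le g(n)\le2^kn\quad(n\ge1),\qquad g(n)>2^{k-1}n\quad(n\ge2).
\end{equation}
In particular, distinct elements of $G$ take distinct values at every $n\ge2$.

Define isometries on $\ell^2(\mathbb N)$ by $V_ge_n=e_{g(n)}$. The two that correspond to $G_1$ are the Cuntz isometries $S_1e_n=e_{2n-1}$ and $S_2e_n=e_{2n}$. We have $V_gV_h=V_{gh}$. If $h\in G_k$ and $g\in G_l$ with $k\le l$, then $V_h^*V_g$ is either $0$ or some $V_u$. For a bounded sequence $f$ and every $k$,
\begin{equation}\label{e:Cuntz}
fV_g=V_g(f\circ g),\qquad V_g^*fV_g=f\circ g,\qquad f=\sum_{g\in G_k}V_g(f\circ g)V_g^*.
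\end{equation}

Call a set of sequences \textit{invariant} if it is stable under $f\mapsto f\circ g$ for all $g\in G$.

\begin{definition}\label{D:admissible}
An invariant $*$-subalgebra $\cD$ of $c_o$ is admissible if it contains a strictly positive sequence and all its nonzero elements have infinite support. For such an algebra we set
\[
A(\cD):=\operatorname{span}\{V_gfV_h^*\mid g,h\in G,\ f\in\cD\}.
\]
\end{definition}

By the relations above, $A(\cD)$ is self-adjoint and is stable under multiplication on either side by $V_g$, by $V_g^*$, and by $\cD$. Thus it is a $*$-algebra of compact operators. Part (i) of the next lemma is a form of the compression argument used for Cuntz algebras \cite{Cu77}.

\begin{lemma}\label{L:compress}
Let $\cD$ be admissible and let $A=A(\cD)$.
\begin{itemize}
\item[(i)] If $0\ne a\in A$, then $V_g^*aV_h$ is a nonzero element of $\cD$ for some $g,h\in G$. In particular, $a$ has infinite rank.
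\item[(ii)] $A$ and $[A,A]$ are norm dense in $K(H)$.
\item[(iii)] If $AaA=A$ for all $0\ne a\in A$, then $[A,A]$ is a simple Lie algebra and contains $S_1AS_2^*$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $a$ as a finite sum of terms $V_gfV_{h'}^*$, and take $k$ so large that all the maps $h'$ lie in $G_0\cup\dots\cup G_k$. Since $\sum_{h\in G_k}V_hV_h^*=1$, there is an $h\in G_k$ with $aV_h\ne0$. Then
\[
aV_h=\sum_{i=1}^rV_{g_i}f_i
\]
with distinct $g_i\in G$, with $f_i\in\cD$, and with $f_1\ne0$. Choose $n\ge2$ with $f_1(n)\ne0$, choose $l$ with $2^l\ge\max_ig_i(n)$, and let $u\in G_l$ be the map with $u(1)=n$. All values of $g_iu$ are congruent to $g_i(n)$ modulo $2^l$, and the numbers $g_i(n)$ are distinct elements of $[1,2^l]$. So the maps $g_iu$ have disjoint ranges, and
\[
V_{g_1u}^*\,a\,V_{hu}=V_{g_1u}^*\sum_iV_{g_iu}(f_i\circ u)=f_1\circ u\ne0.
\]

(ii) Let $T\in B(H)$ commute with $A$ and let $y\in\cD$ be strictly positive. Since $T$ commutes with $y$ and with $V_gy$, and $y$ has dense range, $T$ commutes with every $V_g$. The fixed vectors of $S_1$ are the multiples of $e_1$, so $Te_1=ce_1$ for some scalar $c$. Each $e_n$ has the form $V_ge_1$, and hence $T=c1$. Thus the closure of $A$ is an irreducible $C^*$-algebra of compact operators, and so it is $K(H)$. The closure of $[A,A]$ then contains the finite rank operators of trace zero, which are dense in $K(H)$.

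(iii) The hypothesis says that $A$ is simple as a ring and implies that $A=A^2$. Since
\[
S_1abS_2^*=[S_1aS_1^*,\,S_1bS_2^*]\qquad(a,b\in A),
\]
we get $S_1AS_2^*\subset[A,A]$. The operator $S_1yS_2^*$ does not commute with its adjoint, so $[A,A]$ is nonabelian. By (ii) the center of $A$ is zero, and (H) applies.
\end{proof}

\noindent This is already enough to produce a simple Lie algebra without finite rank operators.

\begin{example}\label{E:geometric}
Let $y=\langle2^{-n}\rangle$ and $A=\operatorname{span}\{V_gy^tV_h^*\mid g,h\in G,\ t\in\mathbb N\}$. Then $A$ and $[A,A]$ are simple, and all their nonzero elements have infinite rank.
\end{example}

\begin{proof}
If $g(n)=2^k(n-1)+r$, then $y^t\circ g=(2^t)^{2^k-r}\,y^{2^kt}$. A nonzero polynomial in $y$ has only finitely many zero entries. Hence $\cD=\operatorname{span}\{y^t\mid t\in\mathbb N\}$ is admissible and $A=A(\cD)$.

Let $0\ne a\in A$ and $J=AaA$. Like $A$, the space $J$ is stable under multiplication by $V_g$ and $V_g^*$, so $J\cap\cD$ is invariant. By Lemma \ref{L:compress}(i), it contains a nonzero element $f=yV_g^*aV_hy=\sum_{t=1}^Nc_ty^t$. Take $2^k\ge N$. Composing $f$ with the maps in $G_k$ gives
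\[
\sum_{t=1}^Nc_t(2^t)^j\,y^{2^kt}\in J\qquad(0\le j<2^k).
\]
Inverting a Vandermonde matrix, we find that $y^s\in J$ for some $s$. Therefore $y^t\in J$ for all $t\ge s$. The last identity in \eqref{e:Cuntz}, used with $2^k\ge s$, now shows that $y^t\in J$ for all $t\ge1$. Thus $J=A$, and Lemma \ref{L:compress} applies.
\end{proof}

Now fix a strictly positive $\xi\in c_o^*$ that satisfies the squaring condition, normalized so that $\xi_1\le1$. Call a sequence $f$ \textit{small} if $f(n)=O(\xi_{\lceil n/m\rceil})$ for some $m$. Call it \textit{large} if there are $c>0$ and $m\in\mathbb N$ such that $|f(n)|\ge c\,\xi_{mn}$ for \textit{all} $n$. Small sequences belong to $(\xi)$, large sequences have no zero entries, and $\xi$ is both small and large.

\begin{lemma}\label{L:small}\quad
\begin{itemize}
\item[(i)] The small sequences form an invariant ideal of $\ell^\infty$.
\item[(ii)] The large sequences form an invariant set that is stable under products.
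\item[(iii)] If $f$ is small and $L$ is large, then there is a $k$ such that $(f\circ g)/L$ is small for all $g\in G_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the monotonicity of $\xi$, from \eqref{e:size}, and, for products of large sequences, from the squaring condition.

For (iii), choose one integer $m$ for which
\[
f(n)=O(\xi_{\lceil n/m\rceil}),\qquad |L(n)|\ge c\,\xi_{mn},\qquad \xi_{mn}=O(\xi_n^2).
\]
Let $2^{k-1}\ge m^3$ and $g\in G_k$. By \eqref{e:size}, $g(n)\ge m^3n$ for $n\ge2$. Hence $f(g(n))=O(\xi_{m^2n})=O(\xi_{mn}^2)$, and so $f(g(n))/L(n)=O(\xi_n)$.
\end{proof}

\noindent We need a standard sublevel estimate of Cartan--Remez type, and we include its proof.

\begin{lemma}\label{L:sublevel}
Let $k,d\ge1$ and let $R$ be a polynomial in $k$ variables, of degree at most $d$, having a coefficient of modulus at least $1$. Then for $0<\delta\le1$ the set $\{\theta\in[1,2]^k\mid|R(\theta)|<\delta^k\}$ has Lebesgue measure at most $12kd\,\delta^{1/d}$.
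\end{lemma}

\begin{proof}
We may assume that $\delta^{1/d}\le\frac12$. Let $k=1$ and write $R(\theta)=c\prod_i(\theta-z_i)$, with at most $d$ factors. The hypothesis gives $|c|\prod_i(1+|z_i|)\ge1$. So if $\theta\in[1,2]$ and $|R(\theta)|<\delta$, then for some $i$,
\[
|\theta-z_i|<\delta^{1/d}(1+|z_i|)\le\delta^{1/d}(3+|\theta-z_i|).
\]
Thus $|\theta-z_i|<6\delta^{1/d}$, which proves this case.

For $k>1$ write $R=\sum_jR_j(\theta')\theta_k^j$, and choose $j$ so that $R_j$ has a coefficient of modulus at least $1$. By induction, $|R_j(\theta')|\ge\delta^{k-1}$ outside a set of measure at most $12(k-1)d\,\delta^{1/d}$. For such $\theta'$ apply the case $k=1$ to $\delta^{1-k}R(\theta',\cdot)$, and use Fubini's theorem.
\end{proof}

The next lemma takes the place of the Vandermonde argument in Example \ref{E:geometric}.

\begin{lemma}\label{L:generic}
There is a sequence $y$ with $\xi\le y\le2\xi$ for which the unital complex algebra $\cP$ generated by $\{y\circ g\mid g\in G\}$ has the following property: every nonzero invariant ideal of $\cP$ contains a large sequence.
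\end{lemma}

\begin{proof}
First we deal with integer polynomials. Let $\theta_n$ be independent random variables, uniformly distributed on $[1,2]$, and put $y(n)=\theta_n\xi_n$. Fix distinct $g_1,\dots,g_k\in G$ and a nonzero $Q\in\mathbb Z[X_1,\dots,X_k]$ of degree at most $d$, where $k,d\ge1$. Set
\[
\Delta=Q(y\circ g_1,\dots,y\circ g_k),
\]
and choose $M\in\mathbb N$ with $g_i(n)\le Mn$ for all $i$ and $n$. For $n\ge2$ the indices $g_i(n)$ are distinct. So $\Delta(n)$ is a polynomial in $k$ independent variables $\theta_{g_i(n)}$, and one of its coefficients has modulus at least $\xi_{Mn}^d$. By Lemma \ref{L:sublevel},
\[
\operatorname{Prob}\bigl(|\Delta(n)|<\xi_{Mn}^{d+k}\bigr)\le12kd\,\xi_{Mn}^{1/d}.
\]
The right-hand side is summable by Lemma \ref{L:squaring}(i). By the Borel--Cantelli lemma and Lemma \ref{L:squaring}(i) again, almost surely there are $c>0$, $m$ and $n_o$ with $|\Delta(n)|\ge c\,\xi_{mn}$ for $n\ge n_o$. By \eqref{e:size}, $\Delta\circ u$ is then large for any $u\in G$ with $u(1)\ge n_o$. There are only countably many choices of $Q,g_1,\dots,g_k$, so we can fix one $y$ for which this conclusion holds for all of them.

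Now let $\mathcal J$ be an invariant ideal of $\cP$ and let $0\ne P\in\mathcal J$. Write
\[
P=\sum_{i=1}^Nc_iM_i(y\circ g_1,\dots,y\circ g_k),
\]
where $g_1,\dots,g_k\in G$ are distinct, $M_1,\dots,M_N$ are distinct monomials, $c_i\in\mathbb C$, and $c_1\ne0$. Choose distinct $u_1,\dots,u_N$ in a single $G_l$. The $kN$ maps $g_pu_j$ are then distinct. The integer polynomial
\[
Q=\det\bigl(M_i(X_{1j},\dots,X_{kj})\bigr)_{i,j=1}^N
\]
is nonzero, because the $N!$ terms of its expansion are, up to sign, distinct monomials. Let $\Delta\in\cP$ be its value at $X_{pj}=y\circ(g_pu_j)$.

In the matrix defining $\Delta$, replace the first row by the sum over $i$ of $c_i$ times the $i$-th row. The new row is $(P\circ u_1,\dots,P\circ u_N)$, whose entries lie in $\mathcal J$, and the new determinant is $c_1\Delta$. Hence $\Delta\in\mathcal J$. By the choice of $y$, the sequence $\Delta\circ u\in\mathcal J$ is large for some $u\in G$.
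\end{proof}

\begin{proposition}\label{P:construction}
With $y$ and $\cP$ as in Lemma \ref{L:generic}, let $\cD$ be the set of all small sequences of the form $P/L$, where $P,L\in\cP$ and $L$ is large. Then $\cD$ is admissible, and $A=A(\cD)$ satisfies $AaA=A$ for all $0\ne a\in A$. Consequently, $A$ and $[A,A]$ are simple, and
\[
S_1yS_2^*\in[A,A]\subset A\subset(\xi).
\]
\end{proposition}

\begin{proof}
The algebra $\cP$ is an invariant $*$-subalgebra of $\ell^\infty$. By Lemma \ref{L:small}(i) and (ii), $\cD$ is an invariant $*$-algebra, $\cP\cD\subset\cD$, and $y\in\cD$. The finitely supported elements of $\cP$ form an invariant ideal with no large sequence, so this ideal is zero by Lemma \ref{L:generic}. Hence $\cD$ is admissible. Since $\cD\subset(\xi)$, also $A\subset(\xi)$.

Let $0\ne a\in A$ and $J=AaA$. By \eqref{e:Cuntz}, $A$ and hence $J$ are stable under multiplication by $\cP$, as well as by $V_g$ and $V_g^*$. Therefore $J\cap\cP$ is an invariant ideal of $\cP$. By Lemma \ref{L:compress}(i) there are $g,h$ with $V_g^*aV_h=P/L\ne0$, and then
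\[
0\ne y^2P=(yLV_g^*)\,a\,(V_hy)\in J\cap\cP.
\]
By Lemma \ref{L:generic}, $J$ contains a large sequence $L_o\in\cP$.

Let $f\in\cD$. By Lemma \ref{L:small}(ii) and (iii) there is a $k$ such that $(f\circ g)/L_o\in\cD$ for all $g\in G_k$. Thus $f\circ g\in\cD L_o\subset J$ for these $g$, and $f\in J$ by \eqref{e:Cuntz}. This proves that $\cD\subset J$, and so $J=A$. The remaining claims follow from Lemma \ref{L:compress}(iii).
\end{proof}

\begin{theorem}\label{T:ideals}
Let $I$ be a nonzero proper ideal of $B(H)$. The following are equivalent.
\begin{itemize}
\item[(i)] $I$ is principal and idempotent.
\item[(ii)] $I=(\g)$ for some simple Lie algebra $\g$.
\item[(ii$'$)] $I=(A)$ for some simple associative algebra $A$.
\end{itemize}
In this case $\g$ and $A$ can be chosen self-adjoint and norm dense in $K(H)$. If $I\ne F$, they contain no nonzero finite rank operator.
\end{theorem}

\begin{proof}
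Proposition \ref{P:necessary} shows that each of (ii) and (ii$'$) implies (i), and it also gives the last assertion.

Assume (i). If $I=F$, take $A=F$ and $\g=[F,F]$. The latter is the Lie algebra of finite rank operators of trace zero, and it is simple by (H). Otherwise $I=(\xi)$ with $\xi$ strictly positive and $\xi_1\le1$, and $\xi$ satisfies the squaring condition by Lemma \ref{L:squaring}(iii). Take $A$ from Proposition \ref{P:construction} and $\g=[A,A]$. Both lie in $I$ and contain its generator $S_1yS_2^*$. They are dense by Lemma \ref{L:compress}(ii).
\end{proof}

\noindent Because $y$ lies between $\xi$ and $2\xi$, the s-numbers can be prescribed exactly.

\begin{theorem}\label{T:numbers}
Let $0\ne\xi\in c_o^*$. The following are equivalent.
\begin{itemize}
\item[(i)] $\xi$ satisfies the squaring condition.
\item[(ii)] Some operator with s-numbers $\xi$ belongs to a simple Lie algebra of compact operators.
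\item[(iii)] Every $T\in K(H)$ with $T^2=0$ and with s-numbers $\xi$ belongs to a simple Lie algebra of compact operators.
\end{itemize}
The same holds with associative algebras in place of Lie algebras.
\end{theorem}

\begin{proof}
The operator $S_1\xi S_2^*$ has square zero and s-numbers $\xi$, so (iii) implies (ii). By Proposition \ref{P:necessary}, (ii) implies (i).

Assume (i) and let $T$ be as in (iii), scaled so that $\xi_1\le1$. If $T$ has finite rank, then $T\in[F,F]\subset F$. Otherwise, the range of $T$ lies in its kernel, so the two orthonormal systems in its Schmidt expansion are orthogonal to each other. Hence $T$ is unitarily equivalent to $S_1\xi S_2^*\oplus0$, where the second summand may be absent. Let $y$ and $A$ be as in Proposition \ref{P:construction}. The diagonal operator $X=S_1(\xi/y)S_1^*+S_2S_2^*$ is bounded and invertible, and
\[
X(S_1yS_2^*)X^{-1}=S_1\xi S_2^*.
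\]
Thus, up to unitary equivalence, $T$ lies in both $X[A,A]X^{-1}\oplus0$ and $XAX^{-1}\oplus0$.
\end{proof}

\begin{remark}\label{R:examples}\quad
\begin{itemize}
\item[(i)] The sequences $\langle e^{-n^\alpha}\rangle$, $\alpha>0$, satisfy the squaring condition and generate distinct ideals. They give a continuum of pairwise non-similar simple Lie algebras without nonzero finite rank operators.
\item[(ii)] By Proposition \ref{P:fg}, these algebras contain no copy of $\mathfrak{sl}_2(\mathbb C)$. So they are not isomorphic, even abstractly, to any algebra in Baranov's classification \cite{B99}.
\item[(iii)] The sequence $\xi_n=e^{-\log^2n}$ satisfies $\xi_{2n}=o(\xi_n)$, so $(\xi)$ is soft. By Lemma \ref{L:squaring}(i) it fails the squaring condition. Thus softness is strictly weaker than the condition in Theorem \ref{T:numbers}.
\end{itemize}
\end{remark}

We do not know whether Theorem \ref{T:numbers}(iii) remains true for normal operators of trace zero in place of operators of square zero.

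\section{\leftline{Simple algebras with a complete norm}}\label{S:5}

In this section we show that none of the algebras just constructed, and no other infinite-dimensional simple algebra of compact operators, is the continuous linear image of a Banach space.

In the next three lemmas, $\g\subset K(E)$ is an irreducible simple algebra that is complete in a norm $|\cdot|$ with $\|a\|\le|a|$. For $v\in E$ and $f\in E^*$ put
\[
p(v)=\sup_{z\in\g,\ |z|\le1}\|zv\|,\qquad q(f)=\sup_{x\in\g,\ |x|\le1}\|x^*f\|.
\]
By irreducibility, the common kernel of $\g$ is zero and $\g E$ is dense, so $p$ and $q$ are norms. Their closed unit balls $U\subset E$ and $W\subset E^*$ contain the unit balls of $E$ and $E^*$, respectively. For $a\in\g$ define
\[
\delta_n(a)=\sup\Bigl\{\bigl|\det\bigl(f_i(av_j)\bigr)_{i,j=1}^n\bigr|^{1/n}\ \Big|\ v_j\in U,\ f_i\in W\Bigr\}.
\]

\begin{lemma}\label{L:det}
There is a constant $K$ such that $\delta_n(a)\le K|a|\,n^{-2}$ for all $a\in\g$ and all $n$.
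\end{lemma}

\begin{proof}
Fix $a\in\g$ and write $a=\sum_{l=1}^rx_lb_lz_l$ as in Lemma \ref{L:algebra}(i). As an operator on $\ell^2_n$, the matrix $M=(f_i(av_j))$ equals $\sum_lX_lb_lZ_l$, where
\[
Z_le_j=z_lv_j,\qquad X_lw=\bigl(f_i(x_lw)\bigr)_{i=1}^n.
\]
Here $\|Z_l\|\le\sqrt n\,|z_l|$ and $\|X_l\|\le\sqrt n\,|x_l|$. By \eqref{e:d}, Proposition \ref{P:necessary} and Lemma \ref{L:squaring}(i),
\[
s_k(M)\le n\sum_{l=1}^r|x_l||z_l|\,d_{\lceil k/r\rceil}(b_l)\le C_a\,n\,k^{-3},
\]
with $C_a$ independent of $k$, $n$, $v_j$ and $f_i$. Since $|\det M|=\prod_ks_k(M)$ and $n!\ge(n/e)^n$, we obtain $\delta_n(a)\le e^3C_an^{-2}$.

Thus the closed sets $\{a\in\g\mid\delta_n(a)\le Nn^{-2}\text{ for all }n\}$, $N\in\mathbb N$, cover $\g$. By Baire's theorem one of them contains a closed ball, with center $a_o$ and radius $\rho>0$. Let $|b|\le\rho$. For $|t|=1$ we have $ta_o+b=t(a_o+t^{-1}b)$, so the polynomial
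\[
t\longmapsto\det\bigl(f_i((ta_o+b)v_j)\bigr)
\]
is bounded by $(Nn^{-2})^n$ on the unit circle, and hence at $t=0$. By homogeneity we may take $K=N/\rho$.
\end{proof}

For subspaces $Y\subset E$ and $\Phi\subset E^*$, denote their annihilators by $Y^\perp\subset E^*$ and $\Phi_\perp\subset E$.

\begin{lemma}\label{L:one}
For every $a\in\g$ and $\varepsilon>0$ there are finite-dimensional subspaces $Y\subset E$ and $\Phi\subset E^*$ such that $|f(av)|\le\varepsilon$ whenever $v\in U$, $f\in W$, and either $f\in Y^\perp$ or $v\in\Phi_\perp$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:algebra}(i) it is enough to treat $a=xbz$ with $|x|,|z|\le1$. Since $b$ and $b^*$ are compact, the images of the unit balls under $b$ and $b^*$ have finite $\varepsilon$-nets $\{w_k\}$ and $\{\varphi_k\}$. Let $Y=\operatorname{span}\{xw_k\}$ and $\Phi=\operatorname{span}\{z^*\varphi_k\}$. Both $zv$ and $x^*f$ have norm at most $1$. If $f\in Y^\perp$, then $f(av)=(x^*f)(bzv-w_k)$ for every $k$. If $v\in\Phi_\perp$, then $f(av)=(b^*x^*f-\varphi_k)(zv)$ for every $k$. In both cases a suitable $k$ gives the bound.
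\end{proof}

\noindent When both conditions are imposed, the subspaces can be chosen independently of $a$.

\begin{lemma}\label{L:uniform}
For every $\varepsilon>0$ there are finite-dimensional subspaces $Y\subset E$ and $\Phi\subset E^*$ such that $|f(av)|\le\varepsilon|a|$ for all $a\in\g$, $v\in U\cap\Phi_\perp$ and $f\in W\cap Y^\perp$.
\end{lemma}

\begin{proof}
Assume that this fails for some $\varepsilon$. Let $K$ be as in Lemma \ref{L:det}, fix $n>K/\varepsilon$, and let $\eta>0$. For $k=1,\dots,n$ choose inductively $a_k\in\g$, $v_k\in U$ and $f_k\in W$ with
\[
|a_k|\le1\qquad\text{and}\qquad|f_k(a_kv_k)|>\varepsilon.
\]
By our assumption we can do so in such a way that $v_k$ and $f_k$ annihilate the subspaces given by Lemma \ref{L:one} for $a_1,\dots,a_{k-1}$ and $\eta$.

Let $M_k=(f_i(a_kv_j))_{i,j=1}^n$. All its entries have modulus at most $\delta_1(a_k)\le K$, and those with $\max(i,j)>k$ have modulus at most $\eta$. Lemma \ref{L:det}, applied to $\sum_kt_ka_k$, gives
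\begin{equation}\label{e:torus}
\Bigl|\det\sum_{k=1}^nt_kM_k\Bigr|\le(K/n)^n\qquad\text{for }|t_1|=\dots=|t_n|=1.
\end{equation}
Let $\eta\to0$ along a sequence for which the matrices converge. The limits, still denoted by $M_k$, satisfy \eqref{e:torus}. Moreover, $M_k$ vanishes outside its upper left $k\times k$ corner and $|(M_k)_{kk}|\ge\varepsilon$.

Expand the determinant in \eqref{e:torus} by multilinearity in the rows. The coefficient of $t_1\cdots t_n$ is the sum, over all permutations $\sigma$, of the determinants whose $i$-th row is the $i$-th row of $M_{\sigma(i)}$. Such a row vanishes unless $\sigma(i)\ge i$, so only the identity permutation contributes. Its matrix is lower triangular. Thus the coefficient is $\prod_k(M_k)_{kk}$, and Cauchy's estimate gives $\varepsilon^n\le(K/n)^n$. This contradicts the choice of $n$.
\end{proof}

\begin{theorem}\label{T:complete}
Let $\g$ be a simple Lie algebra, or a simple associative algebra, of compact operators on a Banach space $E$. If $\g$ is complete in a norm $|\cdot|$ with $\|a\|\le|a|$ for all $a\in\g$, then $\g$ is finite-dimensional.
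\end{theorem}

\begin{proof}
By the closed graph theorem and the uniform boundedness principle, there is a $C$ with $|[x,z]|\le C|x||z|$ for all $x,z\in\g$. Passing to a subquotient preserves compactness and does not increase operator norms. So by Lemma \ref{L:gap} we may assume that $\g$ is irreducible. Assume by contradiction that $\g$, and hence $E$, is infinite-dimensional. We will construct a nontrivial closed invariant subspace.

Let $\Lambda$ be the set of pairs $\lambda=(Y,\Phi)$ of finite-dimensional subspaces of $E$ and $E^*$, directed by inclusion. Fix an ultrafilter $\cU$ on $\Lambda$ that contains all the sets $\{\lambda\mid\lambda\ge\lambda_o\}$. All limits below are taken along $\cU$. Since $p$ and $q$ are norms, for each $\lambda=(Y,\Phi)$ we can choose
\[
v_\lambda\in\Phi_\perp,\qquad f_\lambda\in Y^\perp,\qquad p(v_\lambda)=q(f_\lambda)=1.
\]
As $U$ and $W$ contain the unit balls of $E$ and $E^*$, Lemma \ref{L:one} gives
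\begin{equation}\label{e:null}
\lim_\lambda\|bv_\lambda\|=\lim_\lambda\|b^*f_\lambda\|=0\qquad\text{for every }b\in\g.
\end{equation}

We claim that if $z_\lambda\in\g$ and $|z_\lambda|\le1$ for all $\lambda$, then $\lim z_\lambda v_\lambda$ and $\lim z_\lambda^*f_\lambda$ exist in norm. Given $\varepsilon>0$, take $(Y,\Phi)$ from Lemma \ref{L:uniform}. For $\lambda\ge(Y,\Phi)$, the Hahn--Banach theorem gives
\begin{align*}
\operatorname{dist}(z_\lambda v_\lambda,Y)&=\sup\{|f(z_\lambda v_\lambda)|\mid f\in Y^\perp,\ \|f\|\le1\}\le\varepsilon,\\
\operatorname{dist}(z_\lambda^*f_\lambda,\Phi)&=\sup\{|f_\lambda(z_\lambda v)|\mid v\in\Phi_\perp,\ \|v\|\le1\}\le\varepsilon.
\end{align*}
Both nets are bounded by $1$. So each eventually lies in a finite union of balls of radius $2\varepsilon$, and hence lies in one such ball for a set of indices in $\cU$. Thus both are Cauchy along $\cU$, which proves the claim.

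Let $E_o$ be the set of all vectors $\lim z_\lambda v_\lambda$, where $(z_\lambda)$ is a $|\cdot|$-bounded net in $\g$. It is a linear subspace of $E$. It is nonzero, because $p(v_\lambda)=1$ allows us to choose $|z_\lambda|\le1$ with $\|z_\lambda v_\lambda\|\ge\frac12$. It is invariant, because for $b\in\g$, by \eqref{e:null},
\[
b\lim_\lambda z_\lambda v_\lambda=\lim_\lambda\bigl([b,z_\lambda]v_\lambda+z_\lambda bv_\lambda\bigr)=\lim_\lambda\,[b,z_\lambda]v_\lambda.
\]

It remains to show that $E_o$ is not dense. Since $q(f_\mu)=1$, we can choose $|x_\mu|\le1$ with $\|x_\mu^*f_\mu\|\ge\frac12$. Then $\varphi=\lim_\mu x_\mu^*f_\mu$ is a nonzero element of $E^*$. If $w=\lim z_\lambda v_\lambda$ with $|z_\lambda|\le1$, then
\[
\varphi(w)=\lim_\lambda\lim_\mu f_\mu(x_\mu z_\lambda v_\lambda)
=\lim_\lambda\lim_\mu\Bigl(f_\mu([x_\mu,z_\lambda]v_\lambda)+(z_\lambda^*f_\mu)(x_\mu v_\lambda)\Bigr).
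\]
For fixed $\lambda$ the second term tends to $0$ in $\mu$, by \eqref{e:null} and because $\|x_\mu v_\lambda\|\le1$. The first term has modulus at most $C\varepsilon$ as soon as both $\lambda$ and $\mu$ dominate the pair given by Lemma \ref{L:uniform} for $\varepsilon$. Hence $\varphi(w)=0$. Thus the closure of $E_o$ is a nontrivial invariant subspace, contradicting irreducibility.
\end{proof}

\begin{corollary}\label{C:representations}
Let $\g$ be an infinite-dimensional, algebraically simple Banach--Lie algebra or Banach algebra. Then the range of a continuous representation of $\g$ on a Banach space contains no nonzero compact operator. In particular, in the Lie case $\operatorname{ad}a$ is compact only for $a=0$.
\end{corollary}

\begin{proof}
Let $\pi:\g\to B(E)$ be a continuous representation and suppose that some $\pi(a)$ is compact and nonzero. Both $\ker\pi$ and $\pi^{-1}(K(E))$ are ideals of $\g$, so $\pi$ is injective and $\pi(\g)\subset K(E)$. The simple algebra $\pi(\g)$ is complete in the norm $|\pi(b)|=\|\pi\|\,\|b\|_\g$, which dominates the operator norm. This contradicts Theorem \ref{T:complete}. The last assertion follows because the adjoint representation of a simple Lie algebra is injective.
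\end{proof}

\end{document}
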